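\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\me}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\mq}{\mathbb Q}
\newcommand{\mr}{\mathbb R}
\newcommand{\mm}{\mathbb M}
\newcommand{\ch}{\mathcal H}
\newcommand{\ce}{\mathcal E}
\newcommand{\cb}{\mathcal B}
\newcommand{\cn}{\mathcal N}
\newcommand{\ci}{\mathcal I}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Log-Sobolev inequalities for hypoelliptic SDEs driven by fBms]{Log-Sobolev and isoperimetric inequalities for hypoelliptic stochastic differential equations driven by fractional Brownian motions}
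\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a differential equation driven by a fractional Brownian motion with Hurst parameter $H>1/2$, on a compact manifold or on a Carnot group. Under H\"ormander's condition alone, we prove that the law of the solution satisfies the Poincar\'e, log-Sobolev and Gaussian isoperimetric inequalities for the horizontal gradient, with the optimal dependence on time. We also prove that the global gradient bound, which yields these inequalities for Brownian motion, fails on the Engel group for every $H>1/2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider the equation
\[
X^x_t=x+\sum_{i=1}^n\int_0^tV_i(X^x_u)\,dB^i_u,
\]
driven by a fractional Brownian motion $B$ of Hurst parameter $H>\frac12$, and set
\[
P_tf(x)=\me f(X_t^x),\qquad \Gamma(f)=\sum_{i=1}^n(V_if)^2 .
\]
Suppose that the $V_i$'s satisfy H\"ormander's condition on a compact manifold. The main result of this paper (Theorem \ref{main}) is the log-Sobolev inequality
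\[
P_t(f^2\log f^2)-P_t(f^2)\log P_t(f^2)\le Ct^{2H}P_t\Gamma(f),\qquad 0<t\le1,
\]
together with the Poincar\'e inequality and the Gaussian isoperimetric inequality for the Carnot--Carath\'eodory distance. The constant is independent of the starting point. We assume neither ellipticity, nor constant rank, nor any curvature condition. The same inequalities hold for all $t>0$ on every Carnot group (Corollary \ref{carnot}), hence for the signature of $B$ truncated at any order.

Baudoin and Ouyang \cite{BO} proved a reverse Poincar\'e inequality for elliptic equations. When the $V_i$'s form a basis with skew-symmetric structure functions, they also obtained
\begin{equation}\label{global}
\sqrt{\Gamma(P_tf)}\le K\,P_t\sqrt{\Gamma(f)}
\end{equation}
with $K=1$. Under that assumption the Malliavin derivative of $X_t^x$ is bounded, and Baudoin, Ouyang and Tindel \cite{BOT} deduced the log-Sobolev inequality. For hypoelliptic equations, smoothness of the density, smoothing estimates and density bounds are known \cite{BH,BOZ,BFO,GOT}. As far as we know, for $H\ne\frac12$ the Poincar\'e inequality with $\Gamma$ on the right was open even on the Heisenberg group. Gaussian inequalities on path space do not give it, since they involve the derivatives of $f$ along brackets.

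For Brownian motion, the Poincar\'e and log-Sobolev inequalities on the Heisenberg group are due to Driver--Melcher \cite{DM} and H.-Q. Li \cite{Li}; see also \cite{BBBC,El,HZ}. Baudoin and Yang \cite{BY} have recently proved \eqref{global}, and with it the log-Sobolev inequality, on all Carnot groups and compact H\"ormander manifolds. We borrow their idea of deriving a weighted Poincar\'e inequality from a lower bound on the logarithmic time derivative of the density. The passage from there to log-Sobolev and isoperimetric inequalities follows \cite{HZ,IKZ}. The estimates which feed this scheme come, in the Brownian case, from the heat equation and the semigroup property. Here they must be proved on path space.

There are two main steps. The first is an integration by parts formula for the time derivative (Theorem \ref{ibp-time}). Its weight is a sum over a random tree of dyadic intervals, and equals the energy of the driving path up to lower order terms. The second is a bound on the speed of the driving path conditioned on the terminal value of the solution (Section \ref{sec:cond}). The conditioned path almost minimizes its energy among its own time changes. This gives a monotonicity formula, which we iterate down to the scale where the noise is as large as the mean displacement. At that scale we obtain a Harnack inequality for the density (Theorem \ref{harnack}).

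In the last section we show that the Brownian route is closed: for every $H>\frac12$, the bound \eqref{global} fails on the Engel group, whatever the constant $K$. We do not treat $H<\frac12$, equations with drift, or noncompact spaces other than Carnot groups.

\section{Differential equations driven by fractional Brownian motions}

Until Theorem \ref{main} we fix $H\in(\frac12,1)$ and make the following assumption. For a word $w=i_1\cdots i_k$ we write $|w|=k$ and $V_w=[V_{i_1},[\cdots[V_{i_{k-1}},V_{i_k}]]]$.

\begin{hypothesis}\label{hyp}
The $V_i$'s are smooth vector fields on a compact connected manifold $\mm$ without boundary, and the $V_w$, $1\le|w|\le l$, span each tangent space.
\end{hypothesis}

Positive constants $c,C$ depend only on $H$ and the vector fields; other dependence is shown by a subscript or stated. We use the exponents
\[
s=H-\tfrac12,\qquad \alpha=\frac{s(1-H)^2}{10},\qquad \beta=\frac{\alpha s(1-H)}{l},\qquad \gamma=H-2\alpha>\tfrac12 .
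\]

Embed $\mm$ in a Euclidean space, and let $(f)_{\cb}$ be the average of $f$ over $\cb$ for the induced volume. The Carnot--Carath\'eodory distance $d$ of the $V_i$'s is geodesic. The volume is doubling \cite{NSW} and the $L^1$ Poincar\'e inequality holds on balls \cite{Je,HK}. Hence \cite[Theorem 5.1, Corollary 9.8]{HK} there is $q_0>1$ such that, for every ball $\cb$ of radius $r$ and all large $q$,
\begin{equation}\label{sob}
\big(|f-(f)_\cb|^{q_0}\big)_\cb^{1/q_0}\le Cr\big(\sqrt{\Gamma(f)}\big)_\cb,\qquad
\operatorname{osc}_\cb f\le C_qr\big(\Gamma(f)^{q/2}\big)_\cb^{1/q}.
\end{equation}
We also use \cite[Theorem 4]{NSW}: if a curve defined on $[0,1]$ has velocity $\sum_{|w|\le l}a_wV_w$ with $|a_w|\le\delta^{|w|}$, then its endpoints are at distance at most $C\delta$.

For a path $a$ in $\mr^n$, let $[a]_I$ be its $1/\gamma$-variation norm on $I$. We omit $I$ when it is $[-1,0]$ or clear from the context. Let $x_u$ solve the Young equation $dx=\sum V_i(x)da^i$ from $z$, let $\mathbf J_u$ be its Jacobian, and let $\Phi(z,a)$ be its terminal value. The map $\Phi$ is smooth and invariant under increasing time changes. Its derivative in the direction of a path $k$ is
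\begin{equation}\label{der}
\mathbf D_k\Phi(z,a)=\mathbf J_{\rm end}\sum_i\int \mathbf J_u^{-1}V_i(x_u)\,dk^i_u ,
\end{equation}
of norm at most $\exp(C+C[a]^{1/\gamma})[k]$; see \cite{FV}. Write $S^w_u(a)$ for the iterated integrals of $a$, with $S^\emptyset=1$. Iterating $d(\mathbf J^{-1}V_w(x))=\sum_i\mathbf J^{-1}V_{iw}(x)da^i$ gives, for $[a]\le K$,
\begin{equation}\label{taylor}
\mathbf J_u^{-1}V_w(x_u)=\sum_{0\le|w'|\le N}S^{w'}_u(a)V_{w'w}(z)+\mathcal R_u,
\end{equation}
where $[\mathcal R]\le C_{K,N}[a]^{N+1}$ and $[\mathbf D_k\mathcal R]\le C_{K,N}[a]^N[k]$.

\begin{lemma}\label{cont}
If $[a]\le A\le K$ and $\delta=d(z,z')+[a-a']$, then
\[
d(\Phi(z,a),\Phi(z',a'))\le C_K\big(A^{1-1/l}\delta^{1/l}+\delta\big).
\]
In particular $d(z,\Phi(z,a'))\le C[a']$ for every $a'$.
\end{lemma}

\begin{proof}
The diameter is finite, so we may assume $\delta\le1$. Preceding $a'$ by the control of a geodesic, and $a$ by a constant path, we may assume $z=z'$. Put $\lambda=A+\delta$. By \eqref{der}, and by \eqref{taylor} for the reversed path with $N=l-1$, the curve $\theta\mapsto\Phi(z,a+\theta(a'-a))$ has velocity $\sum_{|w|\le l}a_wV_w$ with
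$|a_w|\le C_K\lambda^{|w|-1}\delta\le C_K(\lambda^{1-1/l}\delta^{1/l})^{|w|}$. The result of \cite{NSW} quoted above concludes the proof.
\end{proof}

We index $B$ by $\mr$, with $B_0=0$, and write $a^\theta_u=\theta^{-H}a_{\theta u}$ for any path $a$. Put $\ep=t^H\in(0,1]$. The law $\mu$ of $X^x_t$ is that of $X_0$, where from now on
\[
dX_u=\ep\sum_iV_i(X_u)\,dB_u^i,\qquad -1\le u\le0,\qquad X_{-1}=x .
\]
The Cameron--Martin space $\ch$ of $B$ consists of the paths $h$ with $h_0=0$ and $\dot h\in\dot H^s(\mr)\subset L^{1/(1-H)}$. Its norm is $\|h\|^2=\ce(\dot h)$, where
\[
\ce(v)=c_H\iint\frac{|v(u)-v(u')|^2}{|u-u'|^{1+2s}}\,du\,du'=\int v\cdot\mathcal Lv
\]
and $\mathcal L$ is a positive multiple of $(-\Delta)^s$. The Wiener integral of $k\in\ch$ is denoted by $\langle k,B\rangle$. Let $\xi$ be the projection of $B$ on a closed subspace $\ch'$, and $\cn$ a measurable seminorm with $\cn(B)<\infty$ a.s. The inequalities of Fernique and Borell \cite{Bog} give $\me\cn(\xi)^2\le\me\cn(B)^2<\infty$ and
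\begin{equation}\label{borell}
\pr\Big(\cn(\xi)>\me\cn(B)+u\sup_{k\in\ch',\,\|k\|\le1}\cn(k)\Big)\le e^{-u^2/2}.
\end{equation}

We need two decompositions of $B$. For the first, let $\ch_D$ be the space of $h\in\ch$ with $\dot h=0$ off the interval $D$, and let $\Pi$ be the orthogonal projection on $\ch_{(-1,1)}^\perp$. It leaves $\dot h$ unchanged off $(-1,1)$, and inside it is given by M. Riesz's Poisson kernel \cite{La}, which has total mass one:
\begin{equation}\label{poisson}
\frac d{du}(\Pi h)_u=c_s\int_{|u'|>1}\Big(\frac{1-u^2}{u'^2-1}\Big)^s\frac{\dot h(u')}{|u-u'|}\,du',\qquad |u|<1 .
\end{equation}
Introduce
\[
\|m\|_*=[m]+\|\dot m\|_{C^2[-3/4,3/4]},\qquad \cn(a)=[a]+\|\Pi a\|_*,
\]
\[
\kappa_\theta(u)=\theta^{2s}(\theta^2+u^2)^{-s-1/2},\qquad |v|_\theta^2=\int|v|^2\kappa_\theta\,du .
\]
The kernel in \eqref{poisson} and its $u$-derivatives are bounded by $C(u'^2-1)^{-s}|u'|^{-1}$ for $|u|\le\frac34$, and so is its integral over $|u|<1$. This function belongs to $L^2(\kappa_1^{-1}du')$, since $0<2s<1$. Therefore $\cn(h)\le C_0|\dot h|_1$, and by scaling
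\begin{equation}\label{Nbound}
\cn(h^\theta)\le C_0\theta^{1-H}|\dot h|_\theta .
\end{equation}
This holds whenever the right side is finite, if $\Pi$ is defined by \eqref{poisson}. Since $|\dot h|_1\le C\|h\|$, all derivatives of $\Pi B$ have bounded variance on $[-\frac34,\frac34]$, so $\cn(B)<\infty$ a.s.

The second decomposition is the Schauder expansion $B=\sum_Jg_J\Lambda_J$ on $[-1,0]$. Here $\Lambda_J$ is the tent function of height $|J|^H$ over the dyadic interval $J$, and $J$ has \emph{level} $j$ if $|J|=2^{-j}$. The linear function is included, with level $-1$. Let $\ch_0\subset\ch$ be the Cameron--Martin space of $B|_{[-1,0]}$, that is, the orthogonal complement of the paths vanishing on $[-1,0]$. We identify $\Lambda_J$ with its extension in $\ch_0$ and put $g_J^*=\langle\Lambda_J,B\rangle\in\mr^n$, componentwise.

The normalized Haar system is a Riesz basis of $H^{s'}(-1,0)$ for $0<s'<\frac12$ \cite{Tr}. Hence the $\Lambda_J$ give a Riesz basis of $\ch_0$. The covariance operators of $(g_J)$ and of $(g^*_J)$ are thus bounded above and below on $\ell^2$, and $g_J$ is uncorrelated with $g^*_{J'}$ for $J\neq J'$. By \cite[Theorem 1]{CDP}, if the covariance of a centered Gaussian vector $(G_i)$ is at most $q$ times its block diagonal part, then $\me\prod f_i(G_i)\le\prod\|f_i(G_i)\|_q$ for $f_i\ge0$. So events $A_i$ determined by disjoint finite sets of coefficients $g_J$ satisfy
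\begin{equation}\label{decouple}
\pr\Big(\bigcap A_i\Big)\le\prod\pr(A_i)^c .
\end{equation}

Finally, let $D=(-1,1)$ or $D=\mr$, and let $M\ge1$. We define a subspace $F\subset\ch_D$ of dimension at most $CM$.
\begin{itemize}
\item If $D=(-1,1)$, $F$ is the orthogonal complement in $\ch_D$ of the paths vanishing on $\lceil M\rceil^{-1}\mathbb Z$.
\item If $D=\mr$, $F$ is spanned, in each coordinate, by the $\Lambda_J$ of level less than $\lceil\log_2M\rceil$.
\end{itemize}
Let $\xi^\perp$ be the projection of $B$ on $\ch_D\ominus F$.

\begin{lemma}\label{approx}
For large $M$, the following holds outside an event of probability $e^{-M^{2+\alpha}}$. If $D=\mr$, then $[\xi^\perp]\le M^{1-\alpha}$. If $D=(-1,1)$, then
\[
[\xi^\perp]_{[-1,1]}\le M^{1-\alpha},\qquad \cn((\xi^\perp)^\theta)\le\tfrac12M\theta^{1-H}\quad\text{for }\theta=M^{-\beta/20}.
\]
\end{lemma}

\begin{proof}
Let $k\in\ch_D\ominus F$ with $\|k\|\le1$. If $D=(-1,1)$, then $\dot k$ has mean zero on each cell of the grid, so $\|\dot k\|_2\le CM^{-s}$. Thus $[k]_{[-1,1]}\le CM^{-s}$, and $\cn(k^\theta)\le C\theta^{1/2-H}M^{-s}$ by \eqref{Nbound}.

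If $D=\mr$, the element of $\ch_0$ which represents evaluation at $u\in[-1,0]$ has a $2s$-H\"older derivative, uniformly in $u$. That derivative is bounded in $H^{s'}(-1,0)$ for $s'=s+s(1-H)<\min(2s,\frac12)$. So the element is within $CM^{s-s'}$ of $F$, and $\sup_{[-1,0]}|k|\le CM^{s-s'}$. Interpolating with $\int_{-1}^0|\dot k|\le C$ gives $[k]\le CM^{-10\alpha}$. In both cases we conclude by \eqref{borell}.
\end{proof}

\section{Two integration by parts formulas}

We integrate by parts locally, on dyadic intervals where the noise is neither large nor degenerate. The second condition below is a dyadic form of the H\"older roughness of Hairer and Pillai \cite{HP}.

For a dyadic interval $I=[u_0,u_0+|I|]\subset[-1,0]$, put
\[
B^I_u=|I|^{-H}(B_{u_0+u|I|}-B_{u_0}),\qquad b^I_u=B^I_u-uB^I_1,\qquad 0\le u\le1 .
\]
Conversely, for a path $k$ on $[0,1]$ starting at $0$, let $\iota_Ik$ be the path with no increments off $I$ such that $(\iota_Ik)^I=k$.

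\begin{definition}
Given $L\ge1$, let $\mathcal K$ be the set of continuous paths $b$ on $[0,1]$ with $b_0=b_1=0$ whose Schauder coefficients satisfy, at every level $i\ge0$:

(a) $|g_J|\le L2^{\alpha i}$;

(b) if $i\ge L$, then for every unit vector $e$, every string of $\lceil2^{\alpha i}\rceil$ consecutive intervals contains one with $|e\cdot g_J|\ge1$.

\noindent The interval $I$ is called regular if $b^I\in\mathcal K$.
\end{definition}

The set $\mathcal K$ is closed, and bounded in $C^{H-\alpha}$. It is therefore compact in $C^\gamma$.

\begin{lemma}\label{peierls}
One can fix $L$ so that, for every finite set $\mathcal S$ of dyadic intervals, the probability that no element of $\mathcal S$ is regular is at most $e^{-12|\mathcal S|}$.
\end{lemma}

\begin{proof}
Let $A_i(I)$ be the event that $b^I$ violates (a) or (b) at level $i$, and $\pi_i$ its probability. If (a) holds and (b) fails, then $|e\cdot g_J|\le2$ along a whole string, for some $e$ in a fixed $4^{-i}$-net of the sphere. By \eqref{decouple} and a union bound, $\pi_i\le C\exp(-c2^{\alpha i})$ uniformly in $L$. Also $\pi_i\to0$ as $L\to\infty$, for each $i$.

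For fixed $i$, the events $A_i(I)$ involve disjoint sets of coefficients. Expanding the product and using \eqref{decouple},
\[
\me\prod_{I\in\mathcal S}\big(1+e^\lambda1_{A_i(I)}\big)\le(1+e^\lambda\pi_i^c)^{|\mathcal S|}.
\]
Let $Y$ be the number of irregular intervals in $\mathcal S$. H\"older's inequality with exponents $q_i=(i+1)(i+2)$ gives $\me e^{13Y}\le\exp(|\mathcal S|\sum_ie^{13q_i}\pi_i^c)$. By dominated convergence, the sum is at most $1$ for large $L$. Now apply Markov's inequality.
\end{proof}

Put $N=\lceil(l+3)/\alpha\rceil$. For words $w$ in the letters $0,\dots,n$ with $0\le|w|\le N$, let $\hat S^w(b)$ be the iterated integrals of $u\mapsto(u,b_u)$. Let $\mathcal P$ be the space of continuous scalar functions on $[0,1]$, vanishing at $0$ and linear on the dyadic intervals of a level $i_0\geq1$ to be chosen.

\begin{lemma}\label{dual}
There exist $i_0$, $\delta_0>0$, and maps $e_w$ from the $\delta_0$-neighborhood of $\mathcal K$ in $C^\gamma$ to $\mathcal P$, bounded with bounded derivatives, such that
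\[
\int_0^1\hat S^{w'}(b)\,de_w(b)=\delta_{ww'} .
\]
\end{lemma}

\begin{proof}
We first show that the functions $\hat S^w(b)$ are linearly independent for $b\in\mathcal K$. A linear combination has the form $a_\emptyset+\int G^0du+\int G\cdot db$, where $G^0$ and the components of $G$ are combinations of shorter words. Suppose it vanishes identically, and fix $u_0$. Take a string of level $i$ containing $u_0$. For $J$ in the string, Young's estimate of the second difference over $J$ gives
\[
2^{-iH}|G(u_0)\cdot g_J|\le C_a\big(2^{-i(2\gamma-\alpha)}+2^{-i}\big)\le C_a2^{-i}.
\]
By (b), $G(u_0)=0$. So $G=0$, then $G^0=0$ and $a_\emptyset=0$. Induction on the length of the words proves the claim.

By compactness, for some $i_0$ the map $\mathsf A(b):e\mapsto(\int\hat S^w(b)de)_w$ on $\mathcal P$ is onto, uniformly in $b\in\mathcal K$. It is a continuous polynomial in $b$, so this persists on a neighborhood. Take for $e_w$ the columns of $\mathsf A^*(\mathsf A\mathsf A^*)^{-1}$.
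\end{proof}

Let $\chi(b)=(1-\operatorname{dist}(b,\mathcal K)/\delta_0)_+$ and $\chi_0(u)=\min(1,(2-u)_+)$. With $\Delta_IB$ the increment of $B$ over $I$, set
\[
\chi_I=\chi(b^I)\,\chi_0(|I|^{-\alpha}|\Delta_IB|).
\]
Write $\sigma=\ep|I|^H$ and $z=X_{\inf I}$. Let $x_u,\mathbf J_u$ be the solution and its Jacobian, started at $z$ and driven by $\sigma B^I$. By \eqref{der}, $\mathbf D_{\iota_Ik}X_0$ is the image under the Jacobian from $\inf I$ to $0$ of
\[
\mathsf G_Ik=\sigma\sum_i\int_0^1\mathbf J_u^{-1}V_i(x_u)\,dk^i_u\in T_z\mm .
\]
In this section $O(A)$ denotes a quantity bounded by $CA$ together with its derivatives in the directions $\iota_Ik$, where $k\in\mathcal P^n$ and $\sup|k|\le1$. These shifts do not move $z$.

\begin{lemma}\label{local}
There is $j_1$ such that, for $I$ of level at least $j_1$, there exist on $\{\chi_I>0\}$ random elements $k_w=O(1)$, $U_I=O(1)$ and $U'_I=O(|I|^3)$ of $\mathcal P^n$ with $U_I(1)=0$ and
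\[
\mathsf G_Ik_w=\sigma^{|w|}V_w(z)\quad(1\le|w|\le l),\qquad \mathsf G_I(U_I+U'_I)=\mathsf G_Ib^I .
\]
\end{lemma}

\begin{proof}
We have $[\sigma B^I]\le C\ep|I|^\alpha$ and $(\ep|I|^\alpha)^N\le\sigma^l|I|^3$. So for a path $k$ which is $O(1)$ in variation, \eqref{taylor} gives
\begin{equation}\label{Gexp}
\mathsf G_Ik=\sum_i\sum_{0\le|w|\le N}\sigma^{|w|+1}V_{wi}(z)\int S^w(B^I)\,dk^i+O(\sigma^{l+1}|I|^3).
\end{equation}
Now $S^w(B^I)-\hat S^w(b^I)$ is a combination of the $\hat S^{w'}(b^I)$ for which $w'$ contains the letter $0$. Let $(\mathbf e_i)$ be the canonical basis of $\mr^n$. For $w$ without that letter we get
\[
\mathsf G_I(e_w(b^I)\mathbf e_i)=\sigma^{|w|+1}V_{wi}(z)+O(\sigma^{l+1}|I|^3).
\]
For $|I|$ small and $|w|<l$, these vectors divided by $\sigma^{|w|+1}$ span $T_z\mm$ uniformly. Hence every tangent vector which is $O(\sigma^lA)$ equals $\mathsf G_Ik$ for some $k=O(A)$ in $\mathcal P^n$. Correcting the error in the last display in this way gives $k_{wi}$.

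Next put $U_I=\sum_{w\ne\emptyset}e_w(b^I)\int\hat S^w(b^I)\,db^I$. Then $\int\hat S^w(b^I)\,d(b^I-U_I)=0$ for all $w$, and the empty word gives $U_I(1)=0$. By \eqref{Gexp}, $\mathsf G_I(b^I-U_I)=O(\sigma^{l+1}|I|^3)$. The same correction gives $U_I'$.
\end{proof}

We use Gaussian integration by parts only in its elementary form
\begin{equation}\label{ibp}
\me(a\,\mathbf D_kG)=\me\big(G\,(a\langle k,B\rangle-\mathbf D_ka)\big).
\end{equation}
Here $k\in\ch$ is deterministic, and $a,G$ are locally Lipschitz along $k$ and square integrable together with their derivatives. Note that $\mathbf D_ka=0$ a.s. on $\{a=0\}$. The space $\iota_I\mathcal P^n$ is spanned by the ramps $\lambda^i_J=\iota_J(u\,\mathbf e_i)$, where $J$ is $i_0$ generations below $I$. Put
\[
\Xi(B)=\sum_{J,i}|J|^2|\langle\lambda^i_J,B\rangle| ,
\]
and define $\Xi_0$ likewise from the projections of the ramps on $\ch_0$. Both have Gaussian tails.

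\begin{theorem}\label{ibp-space}
There is a functional $\Upsilon$ of the path on $[-1,0]$, with $\pr(\Upsilon(B)>u)\le Ce^{-u^c}$, which has the following property. For $\tau\in(0,1]$ and $1\le|w|\le l$, there is a random variable $\Psi$ such that, for all smooth $f$,
\[
(\ep\tau^H)^{|w|}\,\me V_wf(X_0)=\me(\Psi f(X_0)),\qquad |\Psi|\le \Upsilon(B^\tau)(1+\Xi(B^\tau)).
\]
\end{theorem}

\begin{proof}
Take first $\tau=1$. List, by increasing level $j\ge j_1$, the intervals $I$ of level $j$ contained in $[-2^{-j/2},0]$. Put
\[
\chi'_I=\chi(b^I)\,\chi_0\big(2^{\alpha j}[B]_{[-2^{-j/2},0]}\big)\le\chi_I,\qquad
\pi_I=\chi'_I\prod_{I'\text{ before }I}(1-\chi'_{I'}).
\]
Let $j^*$ be the first level at which some $\chi'_I$ equals $1$. Lemma \ref{peierls} and \eqref{borell} give $\pr(j^*>j)\le C\exp(-c2^{\alpha j})$. The $\pi_I$ add up to $1$ and vanish beyond level $j^*$.

On $\{\chi'_I>0\}$, \eqref{taylor} shows that the pullback of $\ep^{|w|}V_w(X_0)$ to time $\inf I$ is $\sum_{|w'|\le l}a_{w'}\ep^{|w'|}V_{w'}(z)$ with $a_{w'}=O(1)$. Hence $k^I=\sum a_{w'}|I|^{-H|w'|}k_{w'}$ satisfies $\mathbf D_{\iota_Ik^I}X_0=\ep^{|w|}V_w(X_0)$. Moreover $\pi_Ik^I=O(2^{Cj})$. Expand it in ramps, apply \eqref{ibp} and sum over $I$. This gives the result with $\Upsilon=C2^{Cj^*}$.

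For general $\tau$, use the same construction with $B^\tau$, $\ep\tau^H$ and the starting point $X_{-\tau}$, which the shifts do not move.
\end{proof}

We turn to the time derivative. Let $\Omega_j$ be the event that $|\Delta_IB|\le|I|^\alpha$ for all $I$ of level at least $j$. A union bound gives
\begin{equation}\label{omega}
\pr(\Omega_j^c)\le C\exp(-c2^{(1+s)j}).
\end{equation}

\begin{theorem}\label{ibp-time}
Let $j\ge j_1$ and $0\le j_0\le j$. There are random variables $W$ and $0\le Z\le Z^*$ such that:

(1) $\ep\partial_\ep\me f(X_0)=\me(Wf(X_0))$ for all smooth $f$;

(2) $\pr(|W|+Z^*>u)\le Ce^{-cu}$ for $u\ge C2^j$;

(3) $Z$ is a function of the $g_J$ of level at least $j_0$, and on $\Omega_j$
\[
\Big|W-\sum_{{\rm level}(J)<j_0}g_J\cdot g^*_J\Big|\le C\big(2^{j_0}+\sqrt{ZZ^*}+\Xi_0\big).
\]
\end{theorem}

\begin{proof}
Let $\mathcal T_j$ be the tree of dyadic intervals which have no regular strict ancestor of level at least $j$. There are at most $4^k$ rooted binary trees with $k$ vertices, and in each at least $(k-1)/2$ vertices have a child. If such a tree lies in $\mathcal T_j$ and $k\ge2^{j+3}$, at least $k/4$ of those vertices have level at least $j$, and so are irregular. By Lemma \ref{peierls}, $\pr(|\mathcal T_j|\ge k)\le4^ke^{-3k}\le e^{-k}$.

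Enlarge $\mathcal T_j$ to $\mathcal T_j^+$ by adding $i_0$ generations and the index of level $-1$. Put
\[
Z^*=Z_j^*=\sum_{J\in\mathcal T_j^+}(1+|g_J|^2+|g_J^*|^2),\qquad
Z=\sum_{J\in\mathcal T_j^+,\ {\rm level}(J)\ge j_0}(1+|g_J|^2).
\]
The covariances are bounded. So the first sum, taken over a fixed tree with at most $k$ vertices, exceeds $u$ with probability at most $C^ke^{-cu}$. A union bound over trees, with $k$ a small multiple of $u$, proves (2) for $Z^*$.

We have $\ep\partial_\ep X_0=\mathbf D_BX_0$, but $B\notin\ch$. We shall replace $B$ by an element of $\ch$ with the same effect on $X_0$. If $I_\pm$ are the halves of $I$, then
\[
\iota_Ib^I=g_I\Lambda_I+\iota_{I_-}b^{I_-}+\iota_{I_+}b^{I_+}.
\]
Redefine $\chi_I=0$ at levels less than $j$, and let $\omega_I=\prod_{I'\supsetneq I}(1-\chi_{I'})$. Starting from the root, apply Lemma \ref{local} to the fraction $\chi_I$ of each bridge, and split the remaining fraction by the last identity. This gives $\mathbf D_BX_0=\mathbf D_UX_0$, where $U$ is the linear part of $B$ plus
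\begin{equation}\label{U}
\sum_I\omega_I\big((1-\chi_I)g_I\Lambda_I+\chi_I\,\iota_I(U_I+U'_I)\big).
\end{equation}
More precisely, if we stop before level $i$, the remainder is $\sum_{{\rm level}(I)=i}\omega_I\iota_Ib^I$. Its $\gamma$-H\"older norm is at most $C2^{-\alpha i}\|B\|_{C^{H-\alpha}}$. By \eqref{der}, its contribution tends to $0$ in $L^1$.

Apply \eqref{ibp} to each term of \eqref{U}, with the directions projected on $\ch_0$. Since $U_I(1)=0$, we can expand $\iota_IU_I$ in the tents of the first $i_0$ generations from $I$. We expand $\iota_IU_I'$ in ramps. For $I'\supset I$, the derivatives of $\chi_{I'}$ in these directions are at most $C(|I|/|I'|)^{2\alpha}$, so $\omega_I=O(1)$. Let $W$ be the sum of the resulting weights. They are of three kinds.
\begin{itemize}
\item A tent of level less than $j_0$ contributes $g_J\cdot g_J^*-n$.
\item The ramps contribute at most $C(1+\Xi_0)$ in total.
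\item The other tents contribute at most $C(1+|g_J|)(1+|g^*_J|)$ each. On $\Omega_j$ only those in $\mathcal T_j^+$ occur, since $\omega_I>0$ then implies $I\in\mathcal T_j$.
\end{itemize}
The Cauchy--Schwarz inequality gives (3). In the same way, on $\Omega_{j'}$ with $j'\ge j$, the sum of the absolute values of all the weights is at most $C(Z^*_{j'}+\Xi_0)$. Taking $2^{j'}$ comparable to a small multiple of $u$ and using \eqref{omega}, we obtain (2) for that sum. Dominated convergence then gives (1).
\end{proof}

\section{The conditioned driving path}\label{sec:cond}

We begin at a single scale. Let $D=(-1,1)$ or $\mr$, and let $\xi$ be the projection of $B$ on $\ch_D$. Fix $K,M\ge1$, $\sigma>0$, $r\in(0,1]$, points $z,y$, and a deterministic path $m$, equal to $0$ if $D=\mr$. Assume that
\begin{equation}\label{data}
\sigma M\le K,\qquad\|m\|_*\le KM,\qquad d(z,y)\le K\sigma M .
\end{equation}
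With equations solved on $[-1,0]$, put
\[
\mathcal A=\{a:\ d(\Phi(z,\sigma a),y)<\sigma r\},\qquad\ci=-\log\pr(m+\xi\in\mathcal A).
\]
Call $h\in\ch_D$ \emph{admissible} if $[a-m-h]\le M^{1-\alpha}$ for some $a\in\mathcal A$. Fix a smooth even function $0\le\zeta\le1$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $(-\frac34,\frac34)$. In the next four lemmas, $C$ and the meaning of ``large $M$'' may depend on $K$.

\begin{lemma}\label{steer}
(1) $\ci\le C(M^2+\log(1/r))$.

(2) If $r\ge M^{-K}$, $h$ is admissible and $\|h\|\le KM$, then $\ci\le\frac12\|h\|^2+CM^{2-2\beta}$.
\end{lemma}

\begin{proof}
In case (1) let $h=0$ and $\lambda=1/50$. In case (2) let $\lambda=M^{-\alpha/l}/50$. We stop the path $m+h$ for a time $\lambda$ and use this time to steer.

The function $v=\zeta(\dot m+\dot h)$ satisfies $\ce(v)+\|v\|_2^2\le CM^2$. For $\zeta_{u_0}=\zeta((\cdot-u_0)/2\lambda)$ we have
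\[
\int\ce(\zeta_{u_0}v)\,du_0\le2\|\zeta_0\|_2^2\,\ce(v)+2\ce(\zeta_0)\|v\|_2^2\le CM^2\lambda^{2-2H}.
\]
So some $u_0\in[-\frac25,-\frac15]$ satisfies
\[
\ce(\zeta_{u_0}v)\le CM^2\lambda^{2-2H},\qquad\int_{|u-u_0|\le2\lambda}|v|\le CM\lambda .
\]
Let $\dot h'=\dot h-\zeta_{u_0}v$. Then $\|h'\|\le\|h\|+CM\lambda^{1-H}$, and $m+h'$ is constant on $[u_0-\lambda,u_0]$.

Solve the equation driven by $\sigma(m+h'+\xi)$ forward from $z$ up to time $u_0-\lambda$, and backward from $y$ down to time $u_0$. Call the endpoints $z_0$ and $y_0$. Then
\begin{equation}\label{l0}
\|d(z_0,y_0)\|_{L^2}\le C\sigma M\lambda .
\end{equation}
In case (1) this follows from the last assertion of Lemma \ref{cont}. In case (2), compare with the trajectory driven by $\sigma a$, with $a$ as in the definition of admissibility. By Lemma \ref{cont}, at times $u_0\mp2\lambda$ the two solutions are within $C\sigma M^{1-\alpha/l}$ of that trajectory, in $L^2$. Between these times, the paths $a$ and $m+h'+\xi$ have variation at most $CM\lambda$ in $L^2$. This gives \eqref{l0}.

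Let $I_j=[u_0-2^{-j}\lambda,u_0-2^{-j-1}\lambda]$. For $j=0,\dots,T-1$ we add to the path a control $k_j\in\ch_{I_j}$. Suppose the controlled solution is at $z_j$ at time $\inf I_j$, and put $\ell_j=d(z_j,y_0)/\sigma$. Take the control on $I_j$ of a constant speed geodesic from $z_j$ to $y_0$, divided by $\sigma$. Interpolate it linearly on a regular grid with a fixed large number of points, and round the slopes to rational values. Given $\eta>0$, this produces $k_j$ within $\eta\ell_j$ of the geodesic control in variation, with $\|k_j\|\le C_\eta\ell_j|I_j|^{-H}$. There are countably many possible $k_j$, so the choice can be made measurably.

Since $\sigma\ell_j$ is at most the diameter of $\mm$, Lemma \ref{cont} and Young's inequality give, for a small fixed $\eta$,
\[
\ell_{j+1}\le\tfrac14\ell_j+C[\xi]_{I_j}.
\]
Thus $E_j=\|\ell_j\|_{L^2}|I_j|^{-H}$ satisfies $E_{j+1}\le\frac12E_j+C$ and $E_0\le CM\lambda^{1-H}$. For functions with disjoint supports, $\ce(\sum v_j)\le2\sum\ce(v_j)$. Hence $k=\sum k_j$ satisfies
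\[
\me\|k\|^2\le C(M^2\lambda^{2-2H}+T).
\]
With probability at least $1-1/(2M)$, we have $[\xi]\le CM$, and the controlled solution at time $u_0$ is within $C\sigma M^22^{-TH}$ of $y_0$. Choose $T=\lceil C\log(2M/r)\rceil$. By Lemma \ref{cont}, $m+\xi+h'+k\in\mathcal A$ on this event.

It remains to compute the cost. The control $k_j$ depends only on the increments of $\xi$ before $I_j$ and after $u_0$. Hence $\xi\mapsto\xi+h'+k$ is injective. It is a translation on each of countably many pieces. By the Cameron--Martin formula, the relative entropy of its law with respect to that of $\xi$ is
\[
\me\langle h'+k,\xi\rangle+\tfrac12\me\|h'+k\|^2 .
\]
The first term vanishes, because the Wiener integrals of elements of $\ch_{I_j}$ are independent of the increments off $I_j$. Two probabilities satisfy $\operatorname{Ent}(Q|P)\ge Q(A)\log(1/P(A))-\log2$ for every event $A$. Therefore
\[
\ci\le\Big(1+\frac1M\Big)\Big(1+\tfrac12\big(\|h\|+CM\lambda^{1-H}+C\sqrt T\big)^2\Big).
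\]
Both claims follow, since $\alpha(1-H)/l>2\beta$.
\end{proof}

Assume now $r\ge M^{-K}$, and let $\mq$ be $\pr$ conditioned on $m+\xi\in\mathcal A$. Write $\xi=h+\xi^\perp$ with $h\in F$, as in Lemma \ref{approx}.

\begin{lemma}\label{conc}
Let $M$ be large. With $\mq$-probability at least $1-e^{-2M^{3/2}}$, the bounds of Lemma \ref{approx} hold, $h$ is admissible, and
\[
\big|\tfrac12\|h\|^2-\ci\big|\le M^{2-\beta}.
\]
Moreover, if $\pr(A\,|\,h)\le e^{-3M^{2-\beta}}$ a.s., then $\mq(A)\le2e^{-2M^{3/2}}$.
\end{lemma}

\begin{proof}
We have $\mq\le e^\ci\pr$ and $\ci\le CM^2$, so the exceptional event of Lemma \ref{approx} is negligible. Outside it, $h$ is admissible $\mq$-a.s. The Laplace transform of the chi-square law gives, for $u\le CM^2$,
\begin{equation}\label{chi}
\pr\big(\tfrac12\|h\|^2\ge u\big)\le M^{\dim F/2}e^{-(1-1/M)u}\le e^{-u+CM\log M}.
\end{equation}
Taking $u=\ci+M^{2-\beta}$ gives the upper bound on $\|h\|$. The lower bound then follows from Lemma \ref{steer}(2), with a larger $K$. For the last assertion, intersect $A$ with $\{\frac12\|h\|^2\ge\ci-M^{2-\beta}\}$ and use \eqref{chi} again.
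\end{proof}

Admissibility is preserved by time changes of $m+h$. The next lemma computes their effect on the energy. It is related to the pointwise inequality $\mathcal L|v|^2\le2v\cdot\mathcal Lv$ of \cite{CC}.

\begin{lemma}\label{change}
Let $v,v^0$ vanish off $[-1,1]$, with $\ce(v)+\|v^0\|_{C^2(\mr)}\le K$. Let $0<\theta_1\le\theta_2\le1$ and $0<\eta\le c\theta_1^2$. There is an increasing diffeomorphism $\psi$ of $\mr$, fixing $0$ and all points outside $[-\frac12,\frac12]$, such that $\tilde v=(v/\dot\psi)\circ\psi^{-1}$ satisfies
\[
\ce(\tilde v-v^0)\le\ce(v-v^0)-c_1\eta\big(|v|^2_{\theta_1}-|v|^2_{\theta_2}\big)+C\big(\eta\theta_2^{2s}+\eta^2\theta_1^{-4}\big).
\]
Here $c_1>0$ depends only on $H$.
\end{lemma}

\begin{proof}
The function $G_\theta=(\theta^2+u^2)^{s-1/2}$ satisfies $\mathcal LG_\theta=c_1\kappa_\theta$. This is the equation of the extremals of the fractional Sobolev inequality \cite{Lieb}. Put $G=G_{\theta_1}-G_{\theta_2}$. Then $G\ge0$ and $\int G\le C\theta_2^{2s}$, and $G$ has $C^1$ norm at most $C\theta_2^2$ on $\{|u|\ge\frac14\}$.

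Let $\phi(u)=\zeta(2u)(G(u)-a)$, where the constant $a$ is chosen so that $\int\phi=0$. Then
\[
\|\phi-G\|_{C^1}+\|\phi\|_1\le C\theta_2^{2s},\qquad\phi\ge-C\theta_2^{2s},\qquad\|\phi\|_{C^1}\le C\theta_1^{-2}.
\]
Set $\psi(u)=u+\eta\int_0^u\phi$. As $\phi$ is even, $\psi$ fixes the required points. Let a prime denote evaluation at $u'$. A change of variables gives
\[
\ce(\tilde v)=c_H\iint\frac{|v-v'|^2-\eta(\phi-\phi')\big(|v|^2/\dot\psi-|v'|^2/\dot\psi'\big)}{|\psi-\psi'|^{1+2s}}\,du\,du' .
\]
The second derivative of the right side in $\eta$ is at most $C\|\phi\|_{C^1}^2(\ce(v)+\|v\|_2^2)$. Its first derivative at $\eta=0$ is
\[
-\int|v|^2\mathcal L\phi-(1+2s)c_H\iint\frac{|v-v'|^2}{|u-u'|^{1+2s}}\Big(\frac1{u-u'}\int_{u'}^u\phi\Big)du\,du' .
\]
By the lower bound on $\phi$, the second term, with its sign, is at most $C\theta_2^{2s}$. Since $2s<1$, we have $|\mathcal L\phi-c_1(\kappa_{\theta_1}-\kappa_{\theta_2})|\le C\theta_2^{2s}$. This bounds $\ce(\tilde v)-\ce(v)$ as required. Finally $\mathcal Lv^0$ is Lipschitz, so
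\[
\Big|\int(\tilde v-v)\cdot\mathcal Lv^0\Big|=\Big|\int v\cdot\big((\mathcal Lv^0)\circ\psi-\mathcal Lv^0\big)\Big|\le C\eta\theta_2^{2s}.\qedhere
\]
\end{proof}

\begin{lemma}\label{step}
Let $D=(-1,1)$, and condition on $\Pi B=m$, so that $B=m+\xi$. Let $M$ be large and $\theta=M^{-\beta/20}$. With $\mq$-probability at least $1-e^{-M^{3/2}}$, there is a function $v$, vanishing off $[-1,1]$, such that:

(1) $\ce(v)\le C$, and $|M^{-1}B_u-\int_0^uv|\le M^{-\alpha}$ for $|u|\le\frac12$;

(2) $|v|_{\theta_1}\le|v|_{\theta_2}+C\theta_2^s$ for $\theta^2\le\theta_1\le\theta_2\le1$;

(3) $\cn(B^\theta)\le(C_0|v|_\theta+1)M\theta^{1-H}$, with $C_0$ from \eqref{Nbound}.
\end{lemma}

\begin{proof}
Work on the event of Lemma \ref{conc}. Put $v^0=\zeta\dot m/M$ and $v=v^0+\dot h/M$. Then (1) follows from Lemma \ref{approx}.

Apply Lemma \ref{change} with $\eta=M^{-\beta/2}$. The path $\tilde h=(m+h)\circ\psi^{-1}-m$ is admissible. Its derivative is $M(\tilde v-v^0)$, so its norm is at most $CM$. Lemmas \ref{steer} and \ref{conc} give $\|\tilde h\|^2\ge\|h\|^2-4M^{2-\beta}$. Consequently
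\[
|v|_{\theta_1}^2-|v|_{\theta_2}^2\le C\big(\theta_2^{2s}+M^{-\beta/2}\theta_1^{-4}\big)\le C\theta_2^{2s},
\]
which implies (2).

Let $k$ and $k^0$ be the primitives of $Mv$ and $Mv^0$. Since $\ch_{(-\theta,\theta)}\subset\ch_D$, we have $\Pi B^\theta=m^\theta+\Pi\xi^\theta$ a.s. Also $m^\theta=(k^0)^\theta$ on $[-1,1]$. Hence
\[
\cn(B^\theta)\le\cn(k^\theta)+\cn((\xi^\perp)^\theta)+\|(k^0)^\theta-\Pi(k^0)^\theta\|_* .
\]
The first two terms are bounded by \eqref{Nbound} and Lemma \ref{approx}. The kernel \eqref{poisson} has mass one, so in the third we may replace $v^0$ by $v^0-v^0(0)$. That term is therefore at most $CM\theta^{1-H}(\theta+|v^0-v^0(0)|_\theta)\le CM\theta^{1-H}\theta^s$. This proves (3).
\end{proof}

The coefficient of $|v|_{\theta_2}$ in (2) is one. This lets us iterate without loss, in the manner of large scale Lipschitz estimates in homogenization \cite{AS}. We return to $X$ and put
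\[
\rho=d/\ep,\qquad\varrho=1+\rho(x,\cdot),\qquad|\nabla f|=\ep\sqrt{\Gamma(f)} .
\]
Until the end of Section \ref{sec:fi}, radii are measured with $\rho$.

\begin{definition}
For $R\ge1$ let $\tau=R^{-1/(1-H)}$ and $r=\tau^H=R\tau$. A critical ball of rank $R$ is an open ball $\cb$ of radius $r$ whose center $y$ satisfies $R/20\le\varrho(y)\le20R$. We write $\mq_\cb=\pr(\,\cdot\,|X_0\in\cb)$.
\end{definition}

\begin{proposition}\label{bridge}
Let $\cb$ be a critical ball of rank $R$.

(1) We have $\mu(\cb)\ge e^{-CR^2}$. If $\cb'$ is centered in $\cb$ and has radius $\delta r$ with $\delta\le\frac12$, then $\mu(\cb')\ge\delta^C\mu(\cb)$.

(2) Let the event $A$ be determined either by $B^\tau|_{[-1,0]}$ or by $\Xi(B^\tau)$. Then
\[
\mq_\cb(A)\le Ce^{-u^{4/3}}+e^{Cu^2}\pr(A)^{1/2}\qquad\text{for all }u\ge1 .
\]
\end{proposition}

\begin{proof}
Note that $\ep R\le C$. The first bound is Lemma \ref{steer}(1) with $D=\mr$ and $M=R$. Define $\tau_0=1$ and
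\[
M_j=R\tau_j^{1-H},\qquad\theta_j=M_j^{-\beta/20},\qquad\tau_{j+1}=\theta_j\tau_j,\qquad\sigma_j=\ep\tau_j^H .
\]
Then $M_{j+1}=M_j^{1-\beta(1-H)/20}\ge M_j^{9/10}$ and $\sigma_jM_j\le C$. The radius of $\cb$ for $d$ is $\sigma_jM_j^{-H/(1-H)}$. Let $m_j=\Pi B^{\tau_j}$. It determines $X_{-\tau_j}$, and hence the event
\[
S_j=\big\{\|m_j\|_*\le KM_j,\ \ d(X_{-\tau_j},y)\le K\sigma_jM_j\big\}.
\]
On $S_j$, given $m_j$, we are in the situation \eqref{data} for the path $B^{\tau_j}$. We claim that there are constants $K$ and $M_*$ such that
\begin{equation}\label{Sj}
\mq_\cb(S_j^c)\le Ce^{-M_j^{3/2}}\le\tfrac12\qquad\text{whenever }M_j\ge M_* .
\end{equation}

\emph{Proof of \eqref{Sj}.} For $j=0$ we use a constant $K_0\le K$ in the definition of $S_0$. By \eqref{borell} and the bound on $\mu(\cb)$, we can fix $K_0$ so that $\mq_\cb(S_0^c)\le e^{-R^2}$. Discard, for each $i<j$, the event that $S_i$ holds and the conclusion of Lemma \ref{step} fails. These events have total $\mq_\cb$-probability at most $Ce^{-M_j^{3/2}}$. We show by induction that $S_1,\dots,S_j$ hold on what remains of $S_0$.

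When $S_i$ holds, let $v_i$ be the function given by Lemma \ref{step}, and put $A_i=|v_i|_{\theta_i}$. Parts (1) and (2) of that lemma give $A_0\le C_{K_0}$. Suppose $v_i$ and $v_{i+1}$ are defined, and let $g=v_{i+1}-v_i(\theta_i\,\cdot)$. By part (1), $\ce(g)\le C_K/\theta_i$, and on $[-\frac12,\frac12]$ the primitive of $g$ is bounded by
\[
M_{i+1}^{-\alpha}+\theta_i^{-1}M_i^{-\alpha}\le2M_i^{-\alpha/2}.
\]
Compare $g$ with its means on cells of length about $M_i^{-\alpha/4}$. This gives
\[
\|g\|_{L^2[-1/2,1/2]}\le C_KM_i^{-\alpha s/4}\theta_i^{-1/2}\le C_K\theta_i^{3/2}.
\]
Now $\kappa_{\theta_{i+1}}\le1/\theta_i$ everywhere, and $\kappa_{\theta_{i+1}}\le C\theta_{i+1}^{2s}$ off $[-\frac12,\frac12]$. Using part (2) in the second inequality, we find
\[
A_{i+1}\le|v_i|_{\theta_i\theta_{i+1}}+C_K\theta_{i+1}^s\le A_i+C_K\theta_{i+1}^s .
\]
If $M_*$ is large in terms of $K$, these errors add up to at most $1$. So $A_i\le C_{K_0}+1$. Part (3) gives $\cn(B^{\tau_{i+1}})\le C'M_{i+1}$, with $C'$ independent of $K$. By Lemma \ref{cont} this implies $S_{i+1}$, if $K$ was chosen large in terms of $C'$. The claim is proved.

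\emph{Proof of (1).} If $R\le M_*^2$, use Lemma \ref{steer}(1) with $D=\mr$. Otherwise take the first $j$ with $M_j\le M_*^2$. By \eqref{Sj}, $\pr(S_j)\ge\mu(\cb)/2$. By Lemma \ref{steer}(1), $\pr(X_0\in\cb'|m_j)\ge\delta^C$ on $S_j$.

\emph{Proof of (2).} The bound is trivial for $u\le M_*^2$, and follows from $\mu(\cb)\ge e^{-CR^2}$ for $u\ge R$. Otherwise take the first $j$ with $M_j\le u$. Then $M_j\ge u^{9/10}\ge M_*$ and $\tau_j\ge2\tau$. We claim that
\begin{equation}\label{CM}
\pr(A|m_j)\le e^{Cu^2}\pr(A)^{1/2}\qquad\text{on }S_j .
\end{equation}
If $A$ is determined by $\Xi(B^\tau)$, it is independent of $m_j$. In the other case, Markov's inequality provides a value $m'$ with $\|m'\|_*\le C$ and $\pr(A|m_j=m')\le3\pr(A)$. On $[-\frac12,\frac12]$, the paths $m_j$ and $m'$ differ by the element of $\ch_{(-1,1)}$ with derivative $\zeta(\dot m_j-\dot m')$. Its norm is at most $Cu$. The Cameron--Martin formula and the Cauchy--Schwarz inequality give \eqref{CM}.

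Lemma \ref{steer}(1) also gives $\mu(\cb)\ge e^{-Cu^2}\pr(S_j)$. Hence $\mq_\cb(A\cap S_j)\le e^{Cu^2}\pr(A)^{1/2}$, and \eqref{Sj} finishes the proof.
\end{proof}

\section{Density estimates}

We now evaluate the two integration by parts formulas under $\mq_\cb$. The first gives a Harnack inequality.

\begin{theorem}\label{harnack}
The measure $\mu$ has a continuous positive density $p$, and $\sup_\cb p\le C\inf_\cb p$ for every critical ball $\cb$.
\end{theorem}

\begin{proof}
By Theorem \ref{ibp-space} and Hypothesis \ref{hyp}, each first derivative of $\mu$ is a measure with a density in every $L^q(\mu)$. So $\mu$ has a density $p$, and $p^{1/q}\in W^{1,q}$ for every $q$. In particular $p$ is continuous.

By Proposition \ref{bridge}(2), $\Upsilon(B^\tau)$ and $\Xi(B^\tau)$ have bounded moments of all orders under $\mq_\cb$. Theorem \ref{ibp-space} with $w=i$ says that
\[
-\ep r(V_i\log p+\operatorname{div}V_i)(X_0)=\me(\Psi|X_0).
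\]
With $\tilde p=p/(p)_\cb$, we deduce
\[
\big(r^q|\nabla\log\tilde p|^q\,\tilde p\big)_\cb\le C_q .
\]
The second inequality of \eqref{sob}, applied to $\tilde p^{1/q}$, gives $\tilde p\le C$ on $\cb$.

Each point of $\cb$ lies in a ball $\cb'\subset\cb$ of radius $\delta r$. By Proposition \ref{bridge}(1), $(\tilde p)_{\cb'}\ge\delta^{C_1}$ for some constant $C_1$. Let $g=\log\max(\tilde p,\delta^{C_1+1})$. By \eqref{sob} and doubling, $\operatorname{osc}_{\cb'}g\le C_q\delta^{1-C/q}$. Fix $q$ large, and then $\delta<e^{-1}$ small, so that this is at most $1$. Then $\tilde p\ge\delta^{C_1}/e$ on $\cb'$.
\end{proof}

The second shows that the mass of a distant ball grows quickly with time.

\begin{theorem}\label{growth}
For each $a>0$ there is $R_0$ with the following property. If $\cb$ is a critical ball of rank $R\ge R_0$ and $\varphi$ is smooth with $a1_{\frac12\cb}\le\varphi\le1_\cb$, then
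\[
\ep\partial_\ep\me\varphi(X_0)\ge cR^2\,\me\varphi(X_0).
\]
\end{theorem}

\begin{proof}
Use Theorem \ref{ibp-time} with $j_0=\lceil\log_2R\rceil$ and $j=\lceil(2-\beta)\log_2R\rceil$, and Lemma \ref{conc} with $D=\mr$ and $M=R$. Summing over levels less than $j_0$,
\[
\sum g_J\cdot g_J^*=\|h\|^2+Y,\qquad Y=\sum g_J(\xi^\perp)\cdot g^*_J .
\]
These $g_J^*$ generate the same $\sigma$-field as $h$. Thus, given $h$, the variable $Y$ is centered Gaussian with variance at most $C\|h\|^2$, and $Z$ is independent of $h$. By Lemma \ref{conc}, outside an event of $\mq_\cb$-probability $Ce^{-R^{3/2}}$,
\[
\|h\|\le CR,\qquad[\xi^\perp]\le R^{1-\alpha},\qquad|Y|\le CR^{2-\beta/2},\qquad Z\le CR^{2-\beta}.
\]
Since $\mq_\cb\le e^{CR^2}\pr$ and $(1+s)(2-\beta)>2$, we may also assume that $\Omega_j$ holds, that $Z^*\le CR^2$ and that $\Xi_0\le CR$. Lemma \ref{cont} gives
\[
cR\le\rho(x,X_0)\le C[B]\le C\|h\|+CR^{1-\alpha}.
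\]
So outside the exceptional event, $W\ge\|h\|^2-CR^{2-\beta/2}\ge cR^2$.

By Theorem \ref{ibp-time}(2), the second moment of $W$ under $\mq_\cb$ is at most $CR^4$. Hence
\[
\me(W\varphi(X_0))\ge cR^2\me\varphi(X_0)-e^{-R}\mu(\cb).
\]
Proposition \ref{bridge}(1) gives $\me\varphi(X_0)\ge ca\mu(\cb)$, so the last term can be absorbed.
\end{proof}

\section{Functional inequalities}\label{sec:fi}

During the last time interval of length $\tau$, the mass of a critical ball grows by a fraction $R^2\tau$, while the solution moves by about $R\tau$. Comparing the two gives a weighted Poincar\'e inequality.

\begin{proposition}\label{weighted}
There is a ball $\cb_0$ centered at $x$, of radius at most $C$, such that for every Lipschitz $f$,
\[
\mu\big(\varrho\,|f-(f)_{\cb_0}|\big)\le C\mu(|\nabla f|),\qquad\mu(\varrho|f|)\le C\mu(|\nabla f|+|f|).
\]
\end{proposition}

\begin{proof}
Let $R$ be large, and let $f\ge0$ be supported in $\{R\le\varrho\le4R\}$. We first prove
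\begin{equation}\label{shell}
R\,\mu(f)\le C\mu(|\nabla f|).
\end{equation}
Choose balls $\cb_k$ of radius $r$ centered on a maximal $r/2$-separated set. There is a smooth partition of unity with $c1_{\frac12\cb_k}\le\varphi_k\le1_{\cb_k}$. Put $\bar f=\sum(f)_{\cb_k}\varphi_k$. In what follows $k$ runs over the indices with $(f)_{\cb_k}>0$, for which $\cb_k$ is critical. By Theorem \ref{harnack},
\[
\mu(f)\le C\sum(f)_{\cb_k}\mu(\cb_k)\le C\mu(\bar f).
\]

The law of $X_{-\tau}$ is that of $X_0$ with $\ep$ replaced by $\ep(1-\tau)^H$. For every parameter in $[\ep/2,\ep]$, the set $\cb_k$ is a critical ball of rank between $R/2$ and $R$. Since $R^2\tau\le1$, integrating Theorem \ref{growth} gives
\begin{equation}\label{gain}
cR^2\tau\,\mu(\bar f)\le\me\big(\bar f(X_0)-\bar f(X_{-\tau})\big).
\end{equation}

Let $\nu=\lceil\rho(X_0,X_{-\tau})/r\rceil$. By Lemma \ref{cont}, $\nu\le1+C[B^\tau]$. So Proposition \ref{bridge}(2) gives $\mq_{\cb_k}(\nu\ge i)\le Ce^{-ci^{4/3}}$. As $1/r\ge R$, the event $\{\nu>1/r\}$ contributes at most $Ce^{-cR^{4/3}}\mu(\bar f)$ to the right side of \eqref{gain}. This can be absorbed on the left.

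Suppose $X_0\in\cb_k$ and $\nu=i$, with $1\le i\le1/r$. Then $\bar f(X_0)$ and $\bar f(X_{-\tau})$ are convex combinations of averages of $f$ over balls of radius $r$ inside $(i+3)\cb_k$. Use \eqref{sob}, doubling, and Theorem \ref{harnack} along chains of at most $Ci$ balls. We get
\[
\mu(\cb_k)\,|\bar f(X_0)-\bar f(X_{-\tau})|\le e^{Ci}\,r\int_{(i+3)\cb_k}|\nabla f|\,d\mu .
\]
The balls $(i+3)\cb_k$ have overlap at most $Ci^C$, and $\bar f(X_0)=0$ if $X_0$ lies in none of the $\cb_k$. So the rest of the right side of \eqref{gain} is at most
\[
Cr\sum_{i\ge1}e^{Ci-ci^{4/3}}\mu(|\nabla f|)\le Cr\mu(|\nabla f|).
\]
Since $r=R\tau$, \eqref{shell} follows.

For general $f\ge0$, a dyadic partition of unity in $\varrho$ now gives $\mu(\varrho f)\le C\mu(|\nabla f|)+C_1\mu(f)$, with $C_1\ge1$. This is the second assertion. Let $\cb_0=\{\varrho<2C_1\}$. Absorbing the last term off $\cb_0$, we obtain $\mu(\varrho f)\le C\mu(|\nabla f|)+C\mu(f1_{\cb_0})$. Apply this to $|f-(f)_{\cb_0}|$. By Theorem \ref{harnack}, $p$ is comparable to a constant on $\cb_0$, so \eqref{sob} gives the first assertion.
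\end{proof}

We can now prove the main result. For a Borel set $A$, let
\[
\mu^+(A)=\liminf_{\eta\downarrow0}\eta^{-1}\mu\big(\{d(\cdot,A)<\eta\}\setminus A\big).
\]

\begin{theorem}\label{main}
Let $H\in(\frac12,1)$ and assume Hypothesis \ref{hyp}. There is a constant $C$ such that the following holds at every $x\in\mm$, for every $t\in(0,1]$ and every function $f$ which is Lipschitz for $d$.

(1) (Cheeger and Poincar\'e inequalities)
\[
P_t|f-P_tf(x)|\le Ct^HP_t\sqrt{\Gamma(f)},\qquad P_t(f^2)-(P_tf)^2\le Ct^{2H}P_t\Gamma(f).
\]

(2) (Log-Sobolev inequality)
\[
P_t(f^2\log f^2)-P_t(f^2)\log P_t(f^2)\le Ct^{2H}P_t\Gamma(f).
\]

(3) (Gaussian isoperimetric inequality) If $\mu$ is the law of $X^x_t$, $A$ is a Borel set and $a=\min(\mu(A),1-\mu(A))$, then
\[
a\sqrt{\log(1/a)}\le Ct^H\mu^+(A).
\]
\end{theorem}

\begin{proof}
The first inequality of (1) follows from Proposition \ref{weighted}. The second follows by Cheeger's argument: subtract a median from $f$ and apply the first to $f|f|$.

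We next show that, for $f\ge0$,
\begin{equation}\label{L1log}
\mu\Big(f\sqrt{\log_+(f/\mu(f))}\Big)\le C\mu(|\nabla f|+f).
\end{equation}
Assume $\mu(f)=1$. On a critical ball of rank $R$ we have $(f)_\cb\le C/\mu(\cb)\le e^{CR^2}$. For $g=f/(f)_\cb$, Jensen's inequality and \eqref{sob} give
\[
\big(g\sqrt{\log_+g}\big)_\cb\le C\big(g\cdot g^{(q_0-1)/q_0}\big)_\cb\le C(g^{q_0})_\cb^{1/q_0}\le C+C(|\nabla g|)_\cb .
\]
With Theorem \ref{harnack}, this yields
\[
\int_\cb f\sqrt{\log_+f}\,d\mu\le C\int_\cb(|\nabla f|+\varrho f)\,d\mu .
\]
For $R=1,2,4,\dots$, cover $\{R\le\varrho\le2R\}$ by critical balls of rank $R$. This can be done with bounded total overlap. Summing, and using Proposition \ref{weighted}, proves \eqref{L1log}.

To prove (2), let $\mu(f^2)=1$. Put $\ell=\sqrt{\log(e+f^2)}$, $g=f^2\ell$ and $S=\mu(g\ell)$. Then
\[
1\le\mu(g)\le\sqrt S,\qquad|\nabla g|\le3|f|\ell|\nabla f|,\qquad\ell^2\le2+\log_+\frac g{\mu(g)}+\log S .
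\]
So \eqref{L1log}, applied to $g$, gives $S\le C\sqrt S\big(\mu(|\nabla f|^2)^{1/2}+1+\sqrt{\log S}\big)$. Hence
\[
\mu(f^2\log f^2)\le S\le C\mu(|\nabla f|^2)+C .
\]
By Rothaus' lemma \cite[Section 5.1]{BGL}, this defective inequality and the Poincar\'e inequality imply (2).

To prove (3), we may assume $\mu^+(A)<\infty$. Then $f_\eta=(1-d(\cdot,A)/\eta)_+$ tends to $1_A$ $\mu$-a.e. Apply (1) to $f_\eta$, and \eqref{L1log} to $f_\eta$ or $1-f_\eta$. In the limit, $a\le C\ep\mu^+(A)$ and $a\sqrt{\log(1/a)}\le C\ep\mu^+(A)+Ca$.
\end{proof}

\begin{remark}
The power of $t$ is optimal. Indeed, for smooth $f$ the variance of $f(X^x_t)$ is $t^{2H}\Gamma(f)(x)+o(t^{2H})$ as $t\to0$.
\end{remark}

\begin{corollary}\label{carnot}
Let $H\in(\frac12,1)$, and let $V_1,\dots,V_n$ be a left invariant basis of the first layer of a Carnot group. Then the inequalities of Theorem \ref{main} hold for all $x$, all $t>0$ and all bounded Lipschitz $f$.
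\end{corollary}

\begin{proof}
By translations and the dilations $\delta_\lambda$, it is enough to treat $t=1$ and $x$ the identity. View the group as a sphere minus a point. Multiply the $V_i$'s by a compactly supported function equal to $1$ on a neighborhood $U$ of $x$. Add vector fields which vanish near $x$ and span the tangent spaces off $U$. The new system satisfies Hypothesis \ref{hyp}.

Let $f$ be Lipschitz and constant outside a compact set. Apply (1), (2) and \eqref{L1log} for the new system to $f\circ\delta_{t^{-H}}$. The two solutions agree on $[0,t]$ with probability tending to $1$ as $t\to0$. In the limit we obtain the same inequalities on the group at time $1$. A cutoff extends them to bounded Lipschitz functions, and (3) follows as before.
\end{proof}

\section{Failure of the global gradient bound}

For Brownian motion, \eqref{global} holds on every Carnot group \cite[Theorem E]{BY}. Consider the Engel group, that is, $\mr^4$ with the left invariant vector fields
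\[
V_1=\partial_1+x_2\partial_3+x_2^2\partial_4,\qquad V_2=\partial_2 .
\]
The proof below combines the duality between gradient bounds and transport \cite{Ku} with the rigidity of an abnormal curve of Martinet type \cite{Mo}.

\begin{theorem}
Let $H\in(\frac12,1)$ and $t>0$. On the Engel group, there is no constant $K$ such that $\sqrt{\Gamma(P_tf)}\le KP_t\sqrt{\Gamma(f)}$ for all $f\in C_c^\infty$.
\end{theorem}

\begin{proof}
Suppose $K$ exists. By dilation the inequality holds for all $t$. Let $y=(1,0,0,0)$ and let $\eta>0$ be small. Convolution on the group gives a smooth function $\tilde d$ with $\Gamma(\tilde d)\le1$ and $|\tilde d-d(\cdot,y)|\le\eta$. Let $\varphi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,2\eta]$ and to $0$ on $[3\eta,\infty)$.

The functions $f_u=\varphi(\tilde d-Ku)$ satisfy $\partial_uf_u\ge K\sqrt{\Gamma(f_u)}$. So $u\mapsto P_tf_u(0,u,0,0)$ is nondecreasing. With $x'=(0,\eta,0,0)$ and $K'=K+4$, we obtain
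\[
\pr\big(d(X^0_t,y)<\eta\big)\le\pr\big(d(X_t^{x'},y)\le K'\eta\big)\qquad\text{for all }t>0 .
\]

The scalar path $k^0_u=\me B^1_uB^1_1$ has norm $1$, and $(k^0,0)$ steers $0$ to $y$ in time $1$. Let $t\to0$, and use the Gaussian large deviation principle in $C^\gamma$ with the continuity of Young integrals. We find $h=(h^1,h^2)$ with $\|h\|\le1$ which steers $x'$ to within $K'\eta$ of $y$. Points that close to $y$ satisfy $x_1\ge1-K'\eta$ and $x_4\le(K'\eta)^3$. Thus, with $g=\eta+h^2$,
\[
h^1_1\ge1-K'\eta,\qquad\int_0^1g^2\,dh^1\le(K'\eta)^3 .
\]

Decompose orthogonally $h^1=h^1_1k^0+k$. Then $\|k\|^2+\|h^2\|^2\le2K'\eta$. Hence $\|\dot k\|_{L^{1/(1-H)}}$ and the $H$-H\"older constant of $g$ are at most $C_K\sqrt\eta$. Put $G=\max_{[0,1]}|g|\ge\eta$ and write $\int_0^1g^2=G^2\ell$. The H\"older bound gives $\ell\ge c_K\eta^{1/(2H)}$. Moreover
\[
\dot k^0_u=H\big(u^{2H-1}+(1-u)^{2H-1}\big)\ge H,\qquad\|g^2\|_{L^{1/H}[0,1]}\le G^2\ell^H .
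\]
Therefore
\[
(K'\eta)^3\ge G^2\ell\Big(\frac H2-C_K\sqrt\eta\,\ell^{H-1}\Big)\ge G^2\ell\Big(\frac H2-C_K\eta^{1-1/(2H)}\Big).
\]
For small $\eta$ the right side is at least $c_K\eta^{2+1/(2H)}$. Since $2+\frac1{2H}<3$, this is a contradiction.
\end{proof}

\end{document}
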